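\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[$\OO$-acyclic varieties of every index]
{Simply connected $\OO$-acyclic varieties of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Over the function field of any complex curve, every semigroup of
  positive integers is the set of degrees of effective $0$-cycles on
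  some smooth, projective, simply connected variety $X$ with
  $H^i(X,\OO_X)=0$ for $i>0$.  In particular every positive integer is
  the \emph{index} of such a variety.  In dimension $d\geq 2$, the
  primes dividing the index of some $\OO$-acyclic variety are exactly
  the primes $p\leq d+1$.  The proofs use degenerations of Galois
  covers of the curve.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

\noindent
This paper determines which degrees of multi-sections are possible for
a one-parameter family of $\OO$-acyclic varieties.
Theorem~\ref{thm-main} shows there is no restriction at all, even if
the fibers are simply connected.  Theorem~\ref{thm-primes} finds the
primes that can divide the index when the dimension is fixed.

\medskip\noindent
Throughout, $B$ is a smooth, connected, projective complex curve and
$K=\CC(B)$.  A smooth, projective, geometrically connected variety $X$
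is \emph{$\OO$-acyclic} if $H^i(X,\OO_X)=0$ for all $i>0$.  Serre
asked whether every $\OO$-acyclic $K$-variety has a $K$-point
\cite{GS}.  The answer is yes for rationally connected varieties
\cite{GHS}, and no for Enriques surfaces \cite{GHMS,Lafon}.  What
remains of the question concerns points over finite extensions of $K$.

\begin{defn} \label{defn-index}
  For a nonempty projective $K$-scheme $X$, the \emph{degree
    semigroup} $D(K,X)$ is the set of degrees of nonzero effective
  $0$-cycles on $X$.  Its greatest common divisor is the \emph{index}
  $I(K,X)$, and its least element is the \emph{minimal degree}
  $M(K,X)$.
\end{defn}

\noindent
Esnault asked about the index of an Enriques surface with no
$K$-point.  Starr \cite{Starr} found one with index $1$ and minimal
degree $3$.  Over every completion of $K$ an $\OO$-acyclic variety has
index $1$ (\cite[Prop. 7.3]{CTV}, \cite[Thm. 1]{ELW}), and
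Colliot-Th\'el\`ene and Voisin asked for an $\OO$-acyclic surface
whose index over $K$ is not $1$ \cite[Question 7.9]{CTV}.  Ottem and
Suzuki \cite{OS} constructed Enriques surfaces of even index, as well
as analogues in higher dimensions.  Their proof rests on an \'etale
double cover of the geometric generic fiber.  No example seems to have
been known whose index is divisible by an odd prime, nor a simply
connected example of index $>1$.

\begin{ques} \label{ques-main}
  Which pairs $(I(K,X),M(K,X))$ occur for $\OO$-acyclic $K$-varieties?
  Is the index bounded?  Is it $1$ if $X$ is geometrically simply
  connected?
\end{ques}

\noindent
The main theorem answers all three parts.

\begin{thm} \label{thm-main}
  Let $S$ be a nonempty set of positive integers closed under
  addition.  There is a smooth, projective complex variety $\mc{X}$
  and a flat morphism $\pi:\mc{X}\rightarrow B$ such that,
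\begin{enumerate}
\item[(i)] a general fiber of $\pi$ is simply connected and
  $\OO$-acyclic,
\item[(ii)] the generic fiber $X$ has $D(K,X)=S$,
\item[(iii)] if $\gcd(S)$ is squarefree, a general fiber has
  $\CH_0=\ZZ$.
\end{enumerate}
In particular, every pair of positive integers $(I,M)$ with $I\mid M$
is the index and minimal degree of a geometrically simply connected,
$\OO$-acyclic $K$-variety.
\end{thm}

\noindent
For the last assertion take $S$ to be the set of multiples of $I$ that
are $\geq M$.  The dimension has to grow with the primes dividing $I$:
by Riemann--Roch, a prime dividing the index of an $\OO$-acyclic
variety of dimension $d$ over any field is at most $d+1$
\cite[Prop. 1.2]{ELW}.  That bound is already sharp over $K$.

\begin{thm} \label{thm-primes}
  Let $d\geq 2$ and let $p$ be a prime.  There is an $\OO$-acyclic
  $K$-variety of dimension $d$ with index divisible by $p$ if and only
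  if $p\leq d+1$.
\end{thm}

\noindent
For instance, there is a surface over $\CC(t)$ with $p_g=q=0$ all of
whose closed points have degree divisible by $3$.  The exact set of
indices in a fixed dimension is not determined here.

\medskip\noindent
The proof has three steps.  The first is an obstruction to sections of
isotrivial families.  A \emph{$Q$-cover} of $B$ is a smooth,
connected, projective curve $C$ with a faithful action of the finite
group $Q$ and an identification $C/Q=B$.

\begin{prop} \label{prop-witness}
  For every finite group $Q$ there is an irreducible family $\mc{H}_Q$
  of $Q$-covers of $B$ with the following property.  Let
  $1\rightarrow G\rightarrow H\rightarrow Q\rightarrow 1$ be a
  non-split extension of finite groups, and let $H$ act on a
  projective $\CC$-scheme $Y$ so that $G$ acts freely.  Then a very
  general member of $\mc{H}_Q$ has no $Q$-equivariant morphism to
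  $Y/G$.
\end{prop}

\noindent
Unlike the witness curves of \cite{GHMS}, which must change with the
relative dimension \cite{Starr}, the family $\mc{H}_Q$ depends only on
$Q$.  So it applies to all symmetric powers of $Y/G$ at once, and this
is how it controls the index.  The second step finds, for every prime
power $n$, a hypersurface $Y$ with a free action of $\ZZ/n\ZZ$ such
that the obstruction has order $n$ and the quotient deforms to an
$\OO$-acyclic variety.  The third step replaces these quotients by
total spaces of families of them over $\PP^1_K$.  The singular fibers
kill the fundamental group.  Letting the singular fibers collide over
prescribed closed points of $\PP^1_K$ gives the semigroup $S$.

\medskip\noindent
Several ideas come from earlier work.  Combining monodromy with
specialization, and smoothing a reducible variety together with chosen
multi-sections, is the method of \cite{Starr}.  Ottem and Suzuki
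\cite{OS} obtain congruences from a double cover by degeneration and
permute them by monodromy; the total spaces of their pencils are
simply connected.  Degenerating a very general curve to show that a
cover is not induced by an algebraic cycle is due to Gabber \cite{CTG}
and Benoist--Ottem \cite{BO}.  The use of automorphisms to compute
$\CH_0$ follows Inose and Mizukami \cite{IM}.

\section{The construction for Galois covers} \label{sec-covers}

\noindent
Let $Q$ be a finite group and let $r=3|Q|^2$.  Denote by
$(q_1,\dots,q_r)$ the concatenation, in any order, of the triples
$$
(a,\ b,\ (ab)^{-1}), \qquad (a,b)\in Q\times Q.
$$
Then $q_1\cdots q_r=1$, and every element of $Q$ occurs at least three
times.  For a nonempty subset $J=\{i_1<\dots<i_l\}$ of $\{1,\dots,r\}$
write $q_J=q_{i_1}\cdots q_{i_l}$, and similarly for any other
sequence of $r$ elements of a group.

\medskip\noindent
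Fix a point $o\in B$ and denote by $U\subset B^r$ the variety of
$r$-tuples of distinct points of $B\setminus\{o\}$.  For $b\in U$
write $B_b=B\setminus\{b_1,\dots,b_r\}$.  Choose $b$ with all $b_i$ in
a small disk about $o$, and join $o$ to the points $b_i$ by arcs that
meet only at $o$ and leave $o$ in cyclic order.  The corresponding
loops $\gamma_i$ about $b_i$ are part of a standard presentation,
$$
\pi_1(B_b,o)=\langle \gamma_1,\dots,\gamma_r,\alpha_j,\beta_j \mid
\gamma_1\cdots\gamma_r=\textstyle\prod_j[\alpha_j,\beta_j]\rangle .
$$
Each $\gamma_J$ is freely homotopic in $B_b$ to the boundary of a
closed disk $E_J\subset B\setminus\{o\}$ containing $b_i$ precisely
for $i\in J$.  To get $E_J$, thicken the union of the arcs indexed by
$J$ and push the result off $o$.  Define a surjection
$\mu:\pi_1(B_b,o)\rightarrow Q$ by $\mu(\gamma_i)=q_i$ and
$\mu(\alpha_j)=\mu(\beta_j)=1$.

\medskip\noindent
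The curves $B_b$ form a topological fiber bundle over $U$ with section
$o$.  So $\mu$, the loops and the disks can be transported along paths
in $U$.  Denote by $\mc{H}_Q\rightarrow U$ the connected, finite,
\'etale cover corresponding to the stabilizer of $\mu$ in
$\pi_1(U,b)$.  Over $\mc{H}_Q$, the homomorphism $\mu$ extends to the
fundamental group of the total space of the bundle, trivially on the
section.  The Riemann existence theorem and normalization now give the
usual Hurwitz family of $Q$-covers,
$\mc{C}\rightarrow \mc{H}_Q\times B$.

\medskip\noindent
Let $1\rightarrow G\rightarrow H\rightarrow Q\rightarrow 1$ be any
extension of finite groups.  Let $H$ act on a projective $\CC$-scheme
$Y$ with $G$ acting freely, and denote $Z=Y/G$.  Suppose given a dense
Zariski open subset $U'\subset U$, a connected, finite, \'etale cover
$T\rightarrow U'$ that factors through $\mc{H}_Q$, and a
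$Q$-equivariant morphism
$$
\phi:\mc{C}_T\rightarrow Z.
$$
Away from the graphs of $b_1,\dots,b_r$, the morphism
$\mc{C}_T\times_Z Y\rightarrow T\times B$ is a principal $H$-cover.
Fix $t_0\in T$, denote its image in $U'$ again by $b$, and transport
$\gamma_i$ and $E_J$ to $B_b$ along a path in $\mc{H}_Q$ ending at the
image of $t_0$.  The monodromy of the $H$-cover over
$\{t_0\}\times B_b$ lifts $\mu$.  Denote by $h_i\in H$ the image of
$\gamma_i$.

\begin{lem} \label{lem-collide}
  If $q_J=1$, then $h_J=1$.
\end{lem}

\begin{proof}
  The idea is to let the points $b_i$, $i\in J$, collide inside $E_J$.
  Choose a closed coordinate disk $E\subset B\setminus\{o\}$ with
  center $x_0$.  Choose $b^*\in (B\setminus\{o\})^r$ with $b^*_i=x_0$
  for $i\in J$, the other coordinates being distinct and outside $E$.
  Choose an irreducible algebraic curve in $B^r$ that contains $b^*$
  and meets $U'$.  Let $b'\in U'$ be a point on a local branch of this
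  curve at $b^*$, sufficiently close to $b^*$.

\medskip\noindent
Any two closed disks in $B\setminus\{o\}$ are isotopic, and the
configuration spaces of the inside and of the outside of a disk are
connected.  So there is an isotopy of $B\setminus\{o\}$ carrying
$(E_J,b)$ to $(E,b')$.  It traces a path from $b$ to $b'$ in $U$.
Since $U\setminus U'$ has real codimension $\geq 2$, this path is
homotopic in $U$ to a path in $U'$.  Lift that path to $T$ starting at
$t_0$, and then lift the branch through the endpoint.  The result is a
smooth algebraic curve $N$, a point $0\in N$, a morphism
$N\setminus\{0\}\rightarrow T$, and an analytic disk $\Delta\subset N$
about $0$, with two properties.  First, the induced morphism to $B^r$
extends to $N$ with value $b^*$ at $0$, and over $\Delta$ no $b_i$
lies on $\partial E$.  Second, for $\eta\in\Delta\setminus\{0\}$ the
monodromy of the $H$-cover around $\{\eta\}\times\partial E$ is
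conjugate to $h_J$.

\medskip\noindent
Denote by $W$ the normalization of $N\times B$ in the pullback of
$\mc{C}$.  By Abhyankar's lemma, after a base change of $N$ ramified
at $0$, the morphism $W\rightarrow N\times B$ is unramified over the
generic point of $\{0\}\times B$.  By purity it is then a principal
$Q$-cover away from the graphs of the $b_i$.  Because $q_J=1$, it has
a continuous section $\epsilon$ over $\Delta\times\partial E$.

\medskip\noindent
The surface $W$ is normal and $Z$ is projective.  So $\phi$ extends to
a morphism on the complement of finitely many points of the fiber
$W_0$.  After changing the radius of $E$ slightly and shrinking
$\Delta$, none of these points lies over $\partial E$.  Thus the loops
$$
\ell_\eta=\phi\circ\epsilon|_{\{\eta\}\times\partial E}, \qquad
\eta\in\Delta,
$$
are defined and are freely homotopic in $Z$.  The cover
$W_0\rightarrow B$ is \'etale over $E\setminus\{x_0\}$ with trivial
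monodromy.  Therefore $\epsilon|_{\{0\}\times\partial E}$ extends to a
map from $E$ to the normalization of $W_0$.  On that smooth curve
$\phi$ extends to a morphism.  So $\ell_0$ is contractible, and so is
every $\ell_\eta$.

\medskip\noindent
Since $G$ acts freely, $Y\rightarrow Z$ is a covering space.  Hence
$\ell_\eta$ lifts to a loop in $Y$.  For $\eta\neq 0$, this lift and
$\epsilon$ give a section of the $H$-cover over
$\{\eta\}\times\partial E$.  Therefore $h_J=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-witness}}
The $Q$-equivariant morphisms from members of $\mc{H}_Q$ to $Z$ are
parametrized by countably many $\mc{H}_Q$-schemes of finite type.  If
none of them dominates $\mc{H}_Q$, a very general member has no such
morphism.  Otherwise, taking a multi-section of a dominant one and
shrinking the base gives $U'$, $T$ and $\phi$ as above.  It suffices
to show that the extension then splits.

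\medskip\noindent
Suppose $q_i=q_j$.  Choose $l\neq i,j$ with $q_l=q_i^{-1}$.
Lemma~\ref{lem-collide}, applied to $\{i,l\}$ and to $\{j,l\}$, gives
$h_i=h_l^{-1}=h_j$.  So there is a set-theoretic section
$\lambda:Q\rightarrow H$ with $h_i=\lambda(q_i)$ for all $i$, and
$\lambda(q^{-1})=\lambda(q)^{-1}$.  Applied to the triple
$(a,b,(ab)^{-1})$, the lemma gives
$\lambda(a)\lambda(b)=\lambda(ab)$.  Thus $\lambda$ is a splitting.
\qed

\medskip\noindent
Given a $Q$-cover $C$ and a quasi-projective $Q$-scheme $Z$, the
\emph{twist} $Z_K$ is the generic fiber of
$(Z\times C)/Q\rightarrow B$.  If $Z$ is projective, the $K$-points of
$Z_K$ are the $Q$-equivariant morphisms $C\rightarrow Z$.  The twist
of a linear representation of $Q$ is a $K$-vector space.

\begin{cor} \label{cor-index}
  Let the finite group $H$ act on a projective $\CC$-scheme $Y$.  Let
  $G\subset H$ be a central, cyclic subgroup of order $n$ that acts
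  freely, and denote $Q=H/G$ and $Z=Y/G$.  Assume every homomorphism
  $H\rightarrow\ZZ/n\ZZ$ vanishes on $G$.  Then for a very general
  member of $\mc{H}_Q$, every closed point of $Z_K$ has degree
  divisible by $n$.
\end{cor}

\begin{proof}
  Let $m>0$ be an integer not divisible by $n$.  Denote by $G_0$ the
  kernel of the product map $G^m\rightarrow G$, and define
$$
Y_m=Y^m/(G_0\rtimes\mathfrak{S}_m), \qquad
H_m=(H\times G)/\{(g,g^{-m}) \mid g\in G\}.
$$
The group $H$ acts diagonally on $Y_m$, and $G$ acts as $G^m/G_0$.
Together these give an action of $H_m$, which is a central extension
of $Q$ by the second factor $G$.  The quotient $Y_m/G$ is $\Sym^m Z$.
The action of $G$ on $Y_m$ is free.  Indeed, suppose
$(g_1y_1,\dots,g_my_m)$ is a permutation of $(y_1,\dots,y_m)$.  The
product of the $g_i$ along each cycle of the permutation fixes a point
of $Y$, so it is trivial.  Hence $g_1\cdots g_m=1$.

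\medskip\noindent
If $H_m\rightarrow Q$ were split, there would be a retraction
$H_m\rightarrow G$.  The induced homomorphism $H\rightarrow G$ would
restrict to $g\mapsto g^m$ on $G$, contrary to the hypothesis.  By
Proposition~\ref{prop-witness}, for a very general cover
$\Sym^m(Z_K)$ has no $K$-point.  So $Z_K$ has no closed point of
degree $m$.  There are only countably many $m$.
\end{proof}

\section{The construction for quotients of hypersurfaces}
\label{sec-hyp}

\noindent
Let $n=p^k>1$ be a prime power.  Let $\zeta$ be a primitive
$n^{\text{th}}$ root of unity and denote $\omega=\zeta^{n/p}$.  For a
finite set $F$ denote $P=(\PP^{p-1})^F$.  The homogeneous coordinates
on the $i^{\text{th}}$ factor are $x_{i,j}$, $j\in\ZZ/p\ZZ$.  Denote
by $\Sigma=(\ZZ/p\ZZ)^F$ the set of coordinate points of $P$, and
define
$$
\xi_{i,j}=x_{i,j}^p, \qquad
\xi_\sigma=\prod_{i\in F}\xi_{i,\sigma(i)} \quad (\sigma\in\Sigma).
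$$
The form $\xi_\sigma$ vanishes at every point of $\Sigma$ except
$\sigma$.

\medskip\noindent
Denote by $\mathfrak{M}\subset\mathrm{Aut}(P)$ the finite group
generated by the permutations of the factors, the multiplications of a
single coordinate by $\omega$, and the cyclic shifts $\tau_i$.  Here
$\tau_i$ permutes the coordinates of the $i^{\text{th}}$ factor,
sending the coordinate point $j$ to $j+1$.  These substitutions are
well-defined up to a $p^{\text{th}}$ root of unity on each factor.  So
$\mathfrak{M}$ acts on $\OO_P(p,\dots,p)$, it permutes the
$\xi_{i,j}$, and $\xi_\sigma\circ h=\xi_{h^{-1}\sigma}$.  Denote by
$z_i\in\mathfrak{M}$ the substitution
$x_{i,j}\mapsto\omega^jx_{i,j}$ on the $i^{\text{th}}$ factor, and
denote $z=\prod_i z_i$.  The element $z$ is central in $\mathfrak{M}$,
and its fixed locus is $\Sigma$.

\begin{lem} \label{lem-group}
  There is a finite set $F$ with $d=(p-1)|F|$ positive and even, a
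  finite group $\Gamma$ acting on $P$ through $\mathfrak{M}$, a
  central element $g\in\Gamma$ of order $n$, and a character
  $\psi:\Gamma\rightarrow\langle\zeta\rangle$ such that,
\begin{enumerate}
\item[(a)] $g^{n/p}$ acts as $z$, and every orbit of $g$ on $F$ has
  $n/p$ elements,
\item[(b)] $\psi$ is trivial on the stabilizer of every point of
  $\Sigma$,
\item[(c)] every homomorphism $\Gamma\rightarrow\ZZ/n\ZZ$ vanishes on
  $g$,
\item[(d)] some $\gamma\in\Gamma$ has $\psi(\gamma)=\zeta$ and
  $\gamma^n\in[\Gamma,\Gamma]$.
\end{enumerate}
If $n=p$, then one can take $|F|=1$ for odd $p$ and $|F|=2$ for $p=2$.
\end{lem}

\begin{proof}
  Suppose first $n=p$.  Take $F$ as stated, $\Gamma=\mathfrak{M}$ and
  $g=z$.  Every $h\in\mathfrak{M}$ increases the function
  $\sigma\mapsto\sum_i\sigma(i)$ on $\Sigma$ by a constant
  $c\in\ZZ/p\ZZ$; define $\psi(h)=\omega^c$.  Then (a) and (b) are
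  clear, and (d) holds with $\gamma=\tau_1$.  For (c) it is enough
  that $z\in[\Gamma,\Gamma]$.  If $p$ is odd, the commutator of
  $\tau_1$ with $x_{1,j}\mapsto\omega^{j(j-1)/2}x_{1,j}$ is
  $z^{\pm1}$.  If $p=2$, then $z=z_1z_2$ is the commutator of $z_1$
  with the exchange of the two factors.

\medskip\noindent
Suppose next $k\geq 2$.  Denote by $\Gamma'$ the group of affine maps
$x\mapsto\alpha x+\beta$ of $\ZZ/n^3\ZZ$ with $\alpha\equiv 1 \pmod
n$.  Define
$$
\Gamma=\ZZ/n^2\ZZ\times\Gamma', \qquad g=(n,\mathrm{Id}), \qquad
\psi(c,\ x\mapsto\alpha x+\beta)=\zeta^\beta.
$$
Since $g$ is an $n^{\text{th}}$ power, (c) holds.  Let
$\gamma\in\Gamma'$ be translation by $1$.  Its commutator with
$x\mapsto(1+n)x$ is $\gamma^{\pm n}$, so (d) holds.

\medskip\noindent
Denote by $a\in\Gamma'$ translation by $n^3/p$.  The subgroup
$A=\langle g^{n/p},a\rangle\cong(\ZZ/p\ZZ)^2$ is central in $\Gamma$.
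Let $g^{n/p}$ act on $\PP^{p-1}$ by $x_j\mapsto\omega^jx_j$, and let
$a$ act by the cyclic shift.  These automorphisms commute.  Let
$F=\Gamma/A$, which has order $n^7/p^2$; in particular $d$ is even.  A
choice of coset representatives identifies $P$ with the space of
$A$-equivariant maps $\Gamma\rightarrow\PP^{p-1}$.  Right translation
gives an action of $\Gamma$ on $P$ through $\mathfrak{M}$.  Being
central, $A$ acts on every factor in the given way.  Since
$\langle g\rangle\cap A=\langle g^{n/p}\rangle$, this proves (a).

\medskip\noindent
For (b), let $h=(c,\ x\mapsto\alpha x+\beta)$ have $\psi(h)\neq1$.
Then $\beta$ has $p$-adic valuation $i<k$.  The integer $m=p^{3k-1-i}$
is divisible by $n^2$, so $mc=0$ and $\alpha^m\equiv1\pmod{n^3}$.
Because $\alpha\equiv1\pmod{p^2}$, the sum
$1+\alpha+\dots+\alpha^{m-1}$ has the same $p$-adic valuation as $m$.
So $h^m$ is a nontrivial power of $a$.  It fixes no point of $\Sigma$,
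and therefore neither does $h$.
\end{proof}

\noindent
Fix the data constructed in this proof.  By (c), $\psi(g)=1$.  Define
$$
H=\{(y,h)\in\CC^*\times\Gamma \mid y^n=\psi(h)\}, \qquad
G=\langle(\zeta,g)\rangle, \qquad Q=H/G.
$$
The subgroup $G$ is central and cyclic of order $n$.  The group $H$
acts on $V=\PP^1\times P$, and on $\OO_V(n,p,\dots,p)$, by
$$
(y,h)\cdot([u,v],x)=([yu,v],hx).
$$
Denote by $\Lambda$ the vector space of forms
$$
\Psi=u^n\sum_{\sigma\in\Sigma}c(\sigma)\xi_\sigma+
v^n\sum_{\sigma\in\Sigma}c'(\sigma)\xi_\sigma,
$$
where $c$ and $c'$ are $g$-invariant functions on $\Sigma$.  It is
stable under $H$, and $G$ acts on it trivially.  For $\Psi\in\Lambda$,
denote by $Y_\Psi\subset V$ its zero scheme, and denote
$Z_\Psi=Y_\Psi/G$.  The subgroup of order $p$ in $G$ has fixed locus
$\{uv=0\}\times\Sigma$.  So $G$ acts freely on $Y_\Psi$ if and only if
$c$ and $c'$ are nowhere zero.

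\begin{lem} \label{lem-acyclic}
  The linear system $\Lambda$ has no basepoints.  For general
  $\Psi\in\Lambda$, the hypersurface $Y_\Psi$ is smooth and simply
  connected, $G$ acts on it freely, and $Z_\Psi$ is $\OO$-acyclic of
  dimension $d$.  If $n=p$, then also $\CH_0(Z_\Psi)=\ZZ$.
\end{lem}

\begin{proof}
  Let $x\in P$.  In each orbit of $g$ on $F$ choose an element $i$,
  and choose a linear form $\ell_i$ in the $\xi_{i,j}$ that is nonzero
  on the $g$-orbit of $x$.  By Lemma~\ref{lem-group}(a), and since $z$
  fixes every $\xi_{i,j}$, the product of the forms $\ell_i\circ g^l$,
  $0\leq l<n/p$, is a $g$-invariant linear combination of the
  $\xi_\sigma$.  It is nonzero at $x$.  So $\Lambda$ has no
  basepoints.  Thus a general $Y=Y_\Psi$ is smooth and misses
  $\{uv=0\}\times\Sigma$.

\medskip\noindent
The divisor $Y$ is ample and has dimension $d\geq2$.  By the Lefschetz
theorem it is simply connected, and $H^i(Y,\OO_Y)=0$ for $0<i<d$.  By
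adjunction,
$$
h^d(Y,\OO_Y)=h^0(V,\OO_V(n-2,0,\dots,0))=n-1.
$$
As $d$ is even, $\chi(\OO_Y)=n$.  The morphism
$Y\rightarrow Z=Z_\Psi$ is \'etale of degree $n$, so $\chi(\OO_Z)=1$.
Since $H^i(Z,\OO_Z)=0$ for $0<i<d$, also $H^d(Z,\OO_Z)=0$.

\medskip\noindent
Now let $n=p$.  Write $A_0$ for the group of $0$-cycle classes of
degree $0$, tensored with $\CC$.  The group $A_0$ of a quotient by a
finite group is the space of invariants, and $A_0$ vanishes for every
rational projective variety.  The claim is that $z$ acts trivially on
$A_0(Y)$.  Granting this, $A_0(Z)$ is the subspace of $A_0(Y)$ fixed
by $u\mapsto\omega u$.  The quotient of $Y$ by this substitution is
birational to $P$, because $\Psi$ is linear in $u^p,v^p$.  So
$A_0(Z)=0$.  By Roitman's theorem \cite{Roitman} the torsion subgroup
of $\CH_0(Z)$ injects into the Albanese variety, which is trivial.
Hence $\CH_0(Z)=\ZZ$.

\medskip\noindent
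If $p=2$, each quotient $Y/\langle z_i\rangle$ is rational, because
$\Psi$ is linear in $\xi_{i,0},\xi_{i,1}$.  So $z_1$ and $z_2$ act on
$A_0(Y)$ as $-1$, which proves the claim.

\medskip\noindent
If $p$ is odd, a general fiber of $Y\rightarrow\PP^1$ is a
hypersurface $W=\{\sum_jc_jx_j^p=0\}$ in $\PP^{p-1}$ with all
$c_j\neq0$.  Points of general fibers generate $\CH_0(Y)$, so it is
enough to show that $z$ acts trivially on $A_0(W)$.  The diagonal
substitutions by $p^{\text{th}}$ roots of unity act on $W$.  Their
characters are the sequences $\chi=(e_0,\dots,e_{p-1})$ in $\ZZ/p\ZZ$
with sum $0$.  The constant sequences are trivial on $z$.  Thus it
suffices to prove $W/\ker\chi$ is rational for every nonconstant
$\chi$.

\medskip\noindent
Reorder so that $e_0\neq e_1$.  Among the $p$ residues
$$
e_0,\quad e_1,\quad e_0+e_1,\quad e_0+e_1+e_2,\quad \dots,\quad
e_0+\dots+e_{p-2},
$$
either one is zero or two are equal.  In both cases there is a proper,
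nonempty subset $J$ with $\sum_{j\in J}e_j=0$.  Lift the $e_j$ to
integers whose sums over $J$ and over its complement $J'$ both vanish.
The function field of $W/\ker\chi$ is obtained from that of the
hyperplane $\sum_jc_j\xi_j=0$ by adjoining a $p^{\text{th}}$ root of
$\prod_j\xi_j^{e_j}$.  The hyperplane projects birationally to
$\PP(\CC^J)\times\PP(\CC^{J'})$, and $\prod_j\xi_j^{e_j}$ is a
character of the dense torus of this product.  So $W/\ker\chi$ is
birational to a torus.
\end{proof}

\noindent
A $Q$-cover of $B$ twists $V/G$ to a projective $K$-variety $(V/G)_K$,
and twists $\Lambda$ to a $K$-vector space $\Lambda_K$.  Every
$\Psi\in\Lambda_K$ defines a closed subscheme
$Z_{\Psi,K}\subset(V/G)_K$.  An $H$-invariant element of $\Lambda$ is
also an element of $\Lambda_K$, and its zero scheme is then the twist
of the complex one.

\begin{prop} \label{prop-Phi}
  There is an $H$-invariant form $\Phi\in\Lambda$ such that, for a
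  very general member of $\mc{H}_Q$, every closed point of
  $Z_{\Phi,K}$ has degree divisible by $n$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem-group}(b) there is a function
  $c:\Sigma\rightarrow\CC^*$ with $c(h\sigma)=\psi(h)^{-1}c(\sigma)$
  for all $h\in\Gamma$.  It is $g$-invariant.  The form
$$
\Phi=u^n\sum_\sigma c(\sigma)\xi_\sigma+v^n\sum_\sigma\xi_\sigma
$$
is $H$-invariant, and $G$ acts freely on $Y_\Phi$.  The scheme
$Y_\Phi$ may be singular, which Corollary~\ref{cor-index} allows.

\medskip\noindent
Let $\theta:H\rightarrow\ZZ/n\ZZ$ be a homomorphism.  It vanishes on
$n^{\text{th}}$ powers and on $[H,H]=\{1\}\times[\Gamma,\Gamma]$.
Choose $y$ with $y^n=\zeta$.  With $\gamma$ as in
Lemma~\ref{lem-group}(d), $(y,\gamma)\in H$ has $n^{\text{th}}$ power
$(\zeta,1)\cdot(1,\gamma^n)$.  Thus $\theta(\zeta,1)=0$, i.e.,
$\theta$ factors through $\Gamma$.  By Lemma~\ref{lem-group}(c),
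$\theta$ vanishes on $G$.  Now apply Corollary~\ref{cor-index}.
\end{proof}

\noindent
To pass from $\Phi$ to a general form, the following standard
specialization lemma is used.

\begin{lem} \label{lem-spec}
  Let $R$ be a projective $K$-scheme and let
  $\mc{W}\subset R\times\AAA^1$ be a closed subscheme.  For all but
  countably many $s\in\CC$, the degree of every closed point of
  $\mc{W}_s$ lies in $D(K,\mc{W}_0)$.
\end{lem}

\begin{proof}
  Choose a countable, algebraically closed field $k_0\subset\CC$ such
  that $B$ is defined over $k_0$, and $R$ and $\mc{W}$ are defined
  over $K_0=k_0(B)$.  Let $s\in\CC\setminus k_0$.  The homomorphism
  $k_0[s]\rightarrow k_0$, $s\mapsto0$, extends to a place of $\CC$
  with residue field $k_0$.  Its value group is divisible.  Choose
  $t\in K_0\setminus k_0$, take the Gauss extension to $\CC(t)$, and
  extend further to $K$.  This valuation is trivial on $K_0$.  Since
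  $[K:\CC(t)]=[K_0:k_0(t)]$, its residue field is $K_0$ and its value
  group is unchanged.

\medskip\noindent
Let $L$ be the residue field of a closed point of $\mc{W}_s$.  Let
$L_1,\dots,L_m$ be the residue fields of the extensions of the
valuation to $L$.  The value group is divisible and the residue
characteristic is $0$, so $[L:K]=\sum_i[L_i:K_0]$.  Because $R$ is
projective, the point specializes to an $L_i$-point of the
$K_0$-scheme underlying $\mc{W}_0$, for each $i$.  Extending scalars
from $K_0$ to $K$ gives an effective $0$-cycle of degree $[L:K]$ on
$\mc{W}_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-primes}}
Let $X$ be an $\OO$-acyclic $K$-variety of dimension $d$.  By
Riemann--Roch, $\chi(\OO_X)=1$ is a linear combination of Chern
numbers with coefficients in $\ZZ[1/(d+1)!]$.  Chern numbers are
degrees of $0$-cycles on $X$.  So no prime $p>d+1$ divides $I(K,X)$;
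this is \cite[Prop. 1.2]{ELW}.

\medskip\noindent
For the converse take $n=p$, and choose $\Phi$ and a $Q$-cover as in
Proposition~\ref{prop-Phi}.  Let $\Psi\in\Lambda_K$ be general.  By
Lemma~\ref{lem-acyclic}, for all but finitely many $s\in\CC$ the
$K$-variety $Z_{\Phi+s\Psi,K}$ is $\OO$-acyclic of dimension
$\max(p-1,2)$.  By Lemma~\ref{lem-spec}, for all but countably many
$s$ its index is divisible by $p$.  Products with projective spaces
have the same index, and they give all larger dimensions.  \qed

\medskip\noindent
For odd $p$ the hypersurface $Y_\Phi$ in this proof is
$$
\sum_{j=0}^{p-1}(\omega^{-j}u^p+v^p)\,x_j^p=0
\quad\text{in}\quad \PP^1\times\PP^{p-1},
$$
and $G$ is generated by $u\mapsto\omega u$, $x_j\mapsto\omega^jx_j$.

\section{The construction for simply connected varieties}
\label{sec-sc}

\noindent
Let $N\geq2$ be an integer, and write $N=n_1\cdots n_l$ as a product
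of powers of distinct primes.  For each $\nu$, denote by $V_\nu$,
$G_\nu$, $Q_\nu$, $\Lambda_\nu$ and $\Phi_\nu$ the objects of
Section~\ref{sec-hyp} for $n=n_\nu$.  Denote
$R=\prod_\nu V_\nu/G_\nu$.  Take a new projective line with coordinate
$w$, let $e\geq1$ be an integer, and define
$$
\mc{L}=\bigoplus_\nu H^0(\PP^1,\OO(e))\otimes\Lambda_\nu.
$$
For $\Theta=(\Theta_\nu)\in\mc{L}$, denote by
$\widetilde{X}_\Theta\subset\PP^1\times\prod_\nu V_\nu$ the common
zero scheme of the $\Theta_\nu$.  Denote by
$X_\Theta\subset\PP^1\times R$ its quotient by $\prod_\nu G_\nu$.  The
fibers of $\widetilde{X}_\Theta$ and $X_\Theta$ over $w\in\PP^1$ are
$\prod_\nu Y_{\Theta_\nu(w)}$ and $\prod_\nu Z_{\Theta_\nu(w)}$.

\begin{lem} \label{lem-sc}
  For general $\Theta\in\mc{L}$, the scheme $X_\Theta$ is integral,
  and its smooth projective models are simply connected and
  $\OO$-acyclic.  If $N$ is squarefree, they have $\CH_0=\ZZ$.
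\end{lem}

\begin{proof}
  By Lemma~\ref{lem-acyclic} and Bertini's theorem,
  $\widetilde{X}=\widetilde{X}_\Theta$ is smooth of the expected
  dimension.  Its fibers over $\PP^1$ are connected, and a general
  fiber is simply connected.  Write
  $\Theta_\nu(w)=u^{n_\nu}f_\nu(w)+v^{n_\nu}f'_\nu(w)$.  Here $f_\nu$
  and $f'_\nu$ are general forms of degree $e$ in $w$ with values in a
  vector space of dimension $\geq2$.  So $f_\nu(w)$ and $f'_\nu(w)$
  are nonzero for every $w$.  Over a general point of $P$, the binary
  form $\Theta_\nu(w)$ in $u,v$ therefore has simple roots.  It
  follows that every fiber of $\widetilde{X}\rightarrow\PP^1$ contains
  a point where the morphism is smooth.  For such a fibration the
  fundamental group of a general fiber surjects onto the kernel of
  $\pi_1(\widetilde{X})\rightarrow\pi_1(\PP^1)$
  \cite[Lemma 1.5]{Nori}.  So $\widetilde{X}$ is simply connected.

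\medskip\noindent
The group $G_\nu$ has a fixed point on $V_\nu$, since a cyclic group
acting on a product of projective spaces has one.  The value of
$\Theta_\nu$ at this point is a form of degree $e\geq1$ in $w$, so it
has a zero.  Thus every $G_\nu$ has a fixed point on $\widetilde{X}$.
The fundamental group of the quotient of a simply connected manifold
by a finite group is that group modulo the subgroup generated by the
elements with a fixed point \cite{Armstrong}.  So $X_\Theta$ is simply
connected.  Resolving quotient singularities does not change the
fundamental group \cite[Thm. 7.8]{Kollar93}.  Therefore a resolution
$X'$ of $X_\Theta$ is simply connected.

\medskip\noindent
The remaining properties are birational invariants, so assume
$X'\rightarrow X_\Theta$ is an isomorphism over the smooth locus.  A
general fiber of $X'\rightarrow\PP^1$ is then a product of
$\OO$-acyclic varieties.  By Hodge symmetry it has no nonzero
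holomorphic forms of positive degree.  The restriction of
$\Omega^i_{X'}$ to this fiber is an extension of its sheaf of
$i$-forms by its sheaf of $(i-1)$-forms.  So
$H^0(X',\Omega^i_{X'})=0$ for $i\geq2$.  The same holds for $i=1$
because $X'$ is simply connected.  Thus $X'$ is $\OO$-acyclic.

\medskip\noindent
If $N$ is squarefree, a general fiber has $\CH_0=\ZZ$ by
Lemma~\ref{lem-acyclic}.  Choose a curve in $X'$ of degree $\delta>0$
over $\PP^1$.  For $x$ in a general fiber, $\delta[x]$ is the
intersection class of this curve with a fiber, which is independent of
$x$.  So the degree $0$ part of $\CH_0(X')$ is killed by $\delta$.
Being divisible, it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Every semigroup of positive integers is finitely generated, and it
contains all large multiples of its greatest common divisor.  Choose
distinct generators $m_1,\dots,m_c$ of $S$ and an element $N\geq2$ of
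$S$.  If $\gcd(S)$ is squarefree, take $N$ to be the product of
$\gcd(S)$ and a large prime, so that $N$ is squarefree.  Choose closed
points of $\PP^1_K$ of degrees $m_1,\dots,m_c$.  Their union $T$ is
the zero scheme of a form $A(w)$ over $K$ of degree
$e=m_1+\dots+m_c$.

\medskip\noindent
For each $\nu$ choose a $Q_\nu$-cover of $B$ as in
Proposition~\ref{prop-Phi}.  Twisting each factor gives a projective
$K$-variety $R_K$ and a $K$-vector space $\mc{L}_K$.  Every
$\Theta\in\mc{L}_K$ defines a closed subscheme
$X_{\Theta,K}\subset\PP^1_K\times R_K$.  Denote by
$\mc{L}^\circ\subset\mc{L}$ a dense open cone, stable under
$\prod_\nu Q_\nu$, on which Lemma~\ref{lem-sc} holds, and denote by
$\mc{L}^\circ_K$ its twist.

\medskip\noindent
The first step is to find a general element of $\mc{L}_K$ whose zero
scheme has a section over $T$.  Consider the $K$-variety $\mc{J}$ of
pairs $(\Psi,\rho)$, where $\Psi\in\mc{L}_K$ and
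$\rho:T\rightarrow R_K$ is a morphism with graph contained in
$X_{\Psi,K}$.  A form of degree $e$ takes arbitrary values at $e$
distinct points, and the systems $\Lambda_\nu$ have no basepoints.  So
over $\overline{K}$, $\mc{J}$ is a vector bundle over $R^e$.  In
particular it is geometrically integral and geometrically unirational.
It surjects onto $\mc{L}_K$.  A smooth, projective, rationally
connected $K$-variety has a $K$-point \cite{GHS}, and its $K$-points
are then Zariski dense \cite[Thm. IV.6.10]{Kollar96}.  Applied to a
smooth projective model of $\mc{J}$, this shows that $\mc{J}(K)$ is
Zariski dense.

\medskip\noindent
Choose $(\Psi,\rho)\in\mc{J}(K)$ such that $\Psi\in\mc{L}^\circ_K$,
and such that for every $w\in T(\overline{K})$ and every $\nu$, the
hypersurface $Y_{\Psi_\nu(w)}$ is smooth with a free action of
$G_\nu$.  These are dense open conditions on $\Psi$.  For $s\in\CC$
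define
$$
\Theta_s=(A\,\Phi_\nu+s\,\Psi_\nu)_\nu\in\mc{L}_K, \qquad
X_s=X_{\Theta_s,K}.
$$
For all but finitely many $s$, $\Theta_s$ lies in $\mc{L}^\circ_K$.

\medskip\noindent
For $s\neq0$, the fibers of $X_s$ over $T$ are those of $X_{\Psi,K}$.
So $X_s$ is smooth along these fibers, and it contains the graph of
$\rho$.  Thus the smooth locus of $X_s$ has closed points of degrees
$m_1,\dots,m_c$.

\medskip\noindent
For $s=0$, as a set,
$$
X_0=(T\times R_K)\ \cup\
\Big(\PP^1_K\times\prod_\nu Z_{\Phi_\nu,K}\Big).
$$
A closed point of the first piece has degree divisible by some $m_j$.
By Proposition~\ref{prop-Phi}, a closed point of the second piece has
degree divisible by every $n_\nu$, hence by $N$.  So
$D(K,X_0)\subset S$.  By Lemma~\ref{lem-spec}, $D(K,X_s)\subset S$ for
all but countably many $s$.

\medskip\noindent
Fix $s\neq0$ with $\Theta_s\in\mc{L}^\circ_K$ and $D(K,X_s)\subset S$.
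Let $X\rightarrow X_s$ be a projective resolution that is an
isomorphism over the smooth locus.  Then $D(K,X)$ is contained in
$D(K,X_s)$ and contains $m_1,\dots,m_c$.  Therefore $D(K,X)=S$, which
is (ii).  Extend $X$ to a smooth, projective variety $\mc{X}$ flat
over $B$.  A general fiber of $\mc{X}\rightarrow B$ is a smooth
projective model of $X_\Theta$ for some $\Theta\in\mc{L}^\circ$.  So
(i) and (iii) follow from Lemma~\ref{lem-sc}.  \qed

\begin{thebibliography}{GHMS05}

\bibitem[Arm68]{Armstrong}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a
  discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968), 299--301.

\bibitem[BO20]{BO}
O.~Benoist and J.~C. Ottem, \emph{Failure of the integral Hodge
  conjecture for threefolds of Kodaira dimension zero}, Comment. Math.
Helv. \textbf{95} (2020), 27--35.

\bibitem[CS01]{GS}
P.~Colmez and J.-P. Serre (eds.), \emph{Correspondance
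  Grothendieck--Serre}, Documents Math\'ematiques 2, Soc. Math.
France, 2001.

\bibitem[CT02]{CTG}
J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres
  simples centrales non ramifi\'ees}, with an appendix by O.~Gabber,
Enseign. Math. \textbf{48} (2002), 127--146.

\bibitem[CTV12]{CTV}
J.-L. Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non
  ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J.
\textbf{161} (2012), 735--801.

\bibitem[ELW15]{ELW}
H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over
  Henselian fields and Euler characteristic of coherent sheaves}, J.
Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem[GHMS05]{GHMS}
T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational
  connectivity and sections of families over curves}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{38} (2005), 671--692.

\bibitem[GHS03]{GHS}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally
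  connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003),
57--67.

\bibitem[IM79]{IM}
H.~Inose and M.~Mizukami, \emph{Rational equivalence of $0$-cycles on
  some surfaces of general type with $p_g=0$}, Math. Ann. \textbf{244}
(1979), 205--217.

\bibitem[Kol93]{Kollar93}
J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic
  varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[Kol96]{Kollar96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer,
1996.

\bibitem[Laf04]{Lafon}
G.~Lafon, \emph{Une surface d'Enriques sans point sur $\CC((t))$}, C.
R. Math. Acad. Sci. Paris \textbf{338} (2004), 51--54.

\bibitem[Nor83]{Nori}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[OS20]{OS}
J.~C. Ottem and F.~Suzuki, \emph{An $\OO$-acyclic variety of even
  index}, with an appendix by O.~Wittenberg, arXiv:2010.06079.

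\bibitem[Roj80]{Roitman}
A.~A. Rojtman, \emph{The torsion of the group of $0$-cycles modulo
  rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

\bibitem[Sta06]{Starr}
J.~M. Starr, \emph{A pencil of Enriques surfaces of index one with no
  section}, arXiv preprint, February 2006.

\end{thebibliography}

\end{document}
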